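\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathscr C}}
\def\CM{{\mathscr M}}
\def\CR{{\mathscr R}}
\def\CV{{\mathscr V}}
\def\CW{{\mathscr W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Skew-monoidal monoids and reflexive objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A monoidal category with one object is little more than a commutative monoid. This is the Eckmann--Hilton argument: the morphisms can be composed and they can be tensored, and the two operations are forced to agree and to commute. We shall show that the conclusion fails once the unit constraints are allowed to be non-invertible, even if the associativity constraint remains invertible. The simplest counterexample is the monoid of all binary relations on an infinite set.

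The structures in question are the \emph{skew-monoidal categories} of Szlach\'anyi~\cite{Sz1}. These have a tensor product $*$, a unit $K$, and natural maps
\begin{equation}\label{eq:constraints}
\begin{gathered}
\alpha_{X,Y,Z}\colon (X*Y)*Z\to X*(Y*Z),\\
\lambda_X\colon K*X\to X,\qquad \rho_X\colon X\to X*K,
\end{gathered}
\end{equation}
none of which need be invertible. They arose in quantum algebra: a bialgebroid over a ring $R$ amounts to a closed skew-monoidal structure with unit $R$ on the category of $R$-modules. They also occur in the theory of relative monads~\cite{ACU}.

In~\cite{Sz2}, Szlach\'anyi developed the theory of the one-object case, under the name \emph{skew-monoidal monoid}. He described the modules and comodules of such a structure, and proved that it is the same thing as a set-theoretic bialgebroid which is free of rank one over its base. He also found several conditions, each of which forces a collapse to the commutative case. He left open the problem of whether any non-trivial skew-monoidal monoid exists, and pointed out that the \emph{Hopf} case, where $\alpha$ is invertible, is not ruled out by his conditions. To our knowledge, no example has been given since.

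Our purpose is to solve this problem, and then to determine where the solutions come from and how plentiful they are. If $K$ is an object of a monoidal closed category, then $X\otimes[K,Y]$ is a skew-monoidal tensor product with unit $K$. When $K\cong K\otimes[K,K]$ we call $K$ \emph{reflexive}, and its endomorphisms then form a skew-monoidal monoid. We shall see that:
\begin{itemize}
\item[(a)] non-trivial examples arise in this way, both Hopf and non-Hopf, and every monoid is contained in a Hopf one (Section~\ref{sec:reflexive});
\item[(b)] every skew-monoidal monoid arises in this way; indeed, every small skew-monoidal category embeds fully in one whose tensor product is of the form $X\otimes[K,Y]$ (Section~\ref{sec:representation});
\item[(c)] there is a single Hopf algebroid $D$ such that, for every finitely generated projective bialgebroid $H$, the bialgebroid $H\otimes D$ is free of rank one and has $H$ as a corner (Section~\ref{sec:bialgebroids}).
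\end{itemize}
So rank one, far from implying triviality, leaves room for the whole theory of finite quantum groups. Over a field, non-isomorphic finite-dimensional bialgebras give non-isomorphic bialgebroids of rank one over one and the same base ring.

The tensor product $X\otimes[K,Y]$ is not new. Up to duality it is an instance of constructions in~\cite{ACU,LS}, and of Proch\'azkov\'a's construction~\cite{Pr} of a skew-monoidal structure from an action and an adjunction. What we add is the converse in (b), and the use of reflexive objects. A different description of all skew-monoidal categories, by means of skew multicategories, is due to Bourke and Lack~\cite{BL}.

Compressing a category to one object along an isomorphism is an idea from the semantics of the untyped $\lambda$-calculus~\cite{Scott,LamScott}, and (b) is an analogue of Scott's theorem that every $\lambda$-theory comes from a reflexive object in a cartesian closed category. Hines~\cite{Hi1,Hi2} has applied the same idea to monoidal and compact closed categories, obtaining one-object categories with a tensor product but without a unit. Here the extra factor $[K,-]$ supplies a skew unit.

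\section{Skew-monoidal categories and skew-monoidal monoids}\label{sec:skew}

A \emph{skew-monoidal category} is a category $\CC$ with a functor $*\colon\CC\times\CC\to\CC$, an object $K$, and natural maps~\eqref{eq:constraints} such that the following five equations hold. We write composition as juxtaposition, and let an object stand for its identity map.
\begin{align}
\alpha_{W,X,Y*Z}\,\alpha_{W*X,Y,Z}&=(W*\alpha_{X,Y,Z})\,\alpha_{W,X*Y,Z}\,(\alpha_{W,X,Y}*Z)\label{S1}\\
(X*\lambda_Y)\,\alpha_{X,K,Y}\,(\rho_X*Y)&=1\label{S2}\\
\lambda_{X*Y}\,\alpha_{K,X,Y}&=\lambda_X*Y\label{S3}\\
\alpha_{X,Y,K}\,\rho_{X*Y}&=X*\rho_Y\label{S4}\\
\lambda_K\,\rho_K&=1.\label{S5}
\end{align}
A functor between skew-monoidal categories is \emph{strong monoidal} if it preserves $*$ and $K$ up to given natural isomorphisms compatible with $\alpha$, $\lambda$ and $\rho$.

A \emph{skew-monoidal monoid} is a skew-monoidal category with one object. It thus consists of a monoid $A$, a homomorphism $*\colon A\times A\to A$, and elements $\alpha,\lambda,\rho\in A$ which satisfy \eqref{S1}--\eqref{S5} and the naturality conditions
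\begin{equation}\label{eq:nat}
\alpha((a*b)*c)=(a*(b*c))\alpha,\quad \lambda(1*a)=a\lambda,\quad (a*1)\rho=\rho a.
\end{equation}
In~\cite{Sz2} the constraints point the other way; to translate, replace $A$ by $A^{\mathrm{op}}$. An isomorphism of skew-monoidal monoids is a bijective strong monoidal functor. We call $A$ \emph{Hopf} if $\alpha$ is invertible, and \emph{trivial} if $A$ is commutative, $a*b=ab$ and $\alpha=1$.

The following form of the Eckmann--Hilton argument is in the spirit of the triviality criteria of~\cite[Lemma~5.9]{Sz2}.

\begin{proposition}\label{prop:trivial}
For a skew-monoidal monoid $A$, the following are equivalent: $A$ is trivial; $A$ is commutative; $\rho\lambda=1$.
\end{proposition}
\begin{proof}
The first condition implies the second, which implies the third by~\eqref{S5}. If $\rho\lambda=1$, then $\rho$ is invertible and~\eqref{eq:nat} gives $1*a=\rho a\rho^{-1}=a*1$. Since $a*1$ commutes with $1*b$, it follows that $A$ is commutative, and then that $a*b=ab$. Finally,~\eqref{S4} becomes $\alpha\rho=\rho$, so $\alpha=1$.
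\end{proof}

In particular, a non-trivial example can be neither finite nor cancellative.

Suppose that in a skew-monoidal category there is some isomorphism $m\colon K*K\to K$; it need bear no relation to $\lambda_K$ or $\rho_K$. The objects isomorphic to $K$ then form a full subcategory which is closed under $*$ and is equivalent to the monoid $\End(K)$. Transporting the structure along this equivalence makes $\End(K)$ a skew-monoidal monoid. Its tensor product sends $(a,b)$ to $m(a*b)m^{-1}$, and its constraints are
\begin{equation}\label{eq:transport}
m\,(K*m)\,\alpha_{K,K,K}\,(m^{-1}*K)\,m^{-1},\qquad \lambda_K\,m^{-1},\qquad m\,\rho_K .
\end{equation}
Up to isomorphism, the result does not depend on $m$.

\section{Reflexive objects}\label{sec:reflexive}

Let $(\CV,\otimes,I)$ be a locally small monoidal category, whose constraints we suppress. We say that $\CV$ is \emph{closed} if each functor $U\otimes-$ has a right adjoint $[U,-]$. Suppose this is so, fix an object $K$, and write $G=[K,-]$, with counit $\ev_Y\colon K\otimes GY\to Y$. A map $f\colon U\to GY$ is determined by its \emph{transpose} $\ev_Y(K\otimes f)$. Let
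\[
j\colon I\to GK\qquad\text{and}\qquad c_{Y,Z}\colon GY\otimes GZ\to G(Y\otimes GZ)
\]
be the maps with transposes $1_K$ and $\ev_Y\otimes GZ$, and put
\begin{equation}\label{eq:VK}
X*Y=X\otimes GY,\quad \alpha_{X,Y,Z}=X\otimes c_{Y,Z},\quad \lambda_X=\ev_X,\quad \rho_X=X\otimes j.
\end{equation}
The next result is a case of known constructions~\cite{LS,Pr}; we include the short proof.

\begin{proposition}\label{prop:VK}
The formulas~\eqref{eq:VK} define a skew-monoidal structure on $\CV$ with unit $K$. We denote it by $\CV_K$.
\end{proposition}
\begin{proof}
Axioms~\eqref{S3} and~\eqref{S5} are the definitions of $c$ and $j$. Axioms \eqref{S1}, \eqref{S2} and~\eqref{S4} follow by tensoring on the left from
\begin{align*}
c_{X,Y*Z}\,(GX\otimes c_{Y,Z})&=G(X\otimes c_{Y,Z})\,c_{X*Y,Z}\,(c_{X,Y}\otimes GZ),\\
G(\ev_Y)\,c_{K,Y}\,(j\otimes GY)&=1,\\
c_{Y,K}\,(GY\otimes j)&=G(Y\otimes j).
\end{align*}
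In each line the two sides have the same transpose, namely $\ev_X\otimes c_{Y,Z}$, $\ev_Y$ and $\ev_Y\otimes j$ respectively.
\end{proof}

We call $K$ \emph{reflexive} if $K\cong K\otimes[K,K]$. (This adapts the usage of the $\lambda$-calculus, where $K$ is compared with $[K,K]$.) The condition says that $K*K\cong K$ in $\CV_K$. Thus $\End(K)$ is a skew-monoidal monoid, and by Proposition~\ref{prop:trivial} it is non-trivial as soon as it is non-commutative.

Take for $\CV$ the category of sets and relations, with the cartesian product of sets as tensor product. It is closed with $[K,Y]=K\times Y$. Writing relations as many-valued partial maps, $\ev_Y$ sends $(u,u,y)$ to $y$, the relation $j$ sends the point to every $(u,u)$, and $c$ is the identity. Every infinite set $K$ is reflexive, for there is a bijection
\[
K\times K\times K\to K,\qquad (x,u,y)\mapsto\langle x,u,y\rangle .
\]
The transported tensor product $a*b$ sends $\langle x,u,y\rangle$ to $\langle x',u,y'\rangle$ whenever $a$ sends $x$ to $x'$ and $b$ sends $y$ to $y'$. The constraints~\eqref{eq:transport} are
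\begin{equation}\label{eq:relations}
\begin{gathered}
\alpha\colon\langle\langle x,u,y\rangle,v,z\rangle\mapsto\langle x,u,\langle y,v,z\rangle\rangle,\\
\lambda\colon\langle u,u,y\rangle\mapsto y,\qquad \rho\colon x\mapsto\langle x,u,u\rangle,
\end{gathered}
\end{equation}
with all variables ranging over $K$. Here $\alpha$ is a bijection, whilst $\rho\lambda\neq1$ because $\lambda$ is undefined at $\langle x,u,y\rangle$ when $x\ne u$. Moreover, the functors $K*-$ and $-*K$ are given by taking the product with $K\times K$, and so are self-adjoint. These adjunctions restrict to the full subcategory of sets in bijection with $K$. This solves Szlach\'anyi's problem:

\begin{theorem}\label{thm:existence}
The monoid of binary relations on any infinite set carries the structure of a non-trivial Hopf skew-monoidal monoid. For this structure, each of $1*-$ and $-*1$ has both a left and a right adjoint.
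\end{theorem}

\begin{corollary}
Every monoid embeds in a non-trivial Hopf skew-monoidal monoid.
\end{corollary}
\begin{proof}
A monoid $B$ acts faithfully on the infinite set $B\times\mathbb N$, and functions are relations.
\end{proof}

The example extends to any monoidal closed $\CV$. Let $\Mat\CV$ be the category whose objects are the set-indexed families $(X_i)$ of objects of $\CV$, and in which a map $(X_i)\to(Y_l)$ is a set of triples $(i,f,l)$ with $f\colon X_i\to Y_l$. The composite of two maps consists of all $(i,gf,n)$ with $(i,f,l)$ in the first and $(l,g,n)$ in the second. The tensor product of $(X_i)$ and $(Y_l)$ is $(X_i\otimes Y_l)_{i,l}$, with maps tensored triple by triple. Transposing triple by triple shows that $\Mat\CV$ is closed, with internal hom
\[
[(Y_l),(Z_n)]=([Y_l,Z_n])_{l,n}.
\]
Singleton families and singleton sets of triples give a faithful functor $\CV\to\Mat\CV$ which preserves the monoidal closed structure.

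\begin{proposition}\label{prop:supply}
For any set $S$ of objects of $\CV$, there is a reflexive object of $\Mat\CV$ which has every member of $S$ as a retract.
\end{proposition}
\begin{proof}
Enlarge $S$ so that it contains $I$ and is closed under $(X,Y,Z)\mapsto X\otimes[Y,Z]$. Choose an infinite cardinal $\kappa\ge|S|$, and let $K$ be a family listing each member of $S$ exactly $\kappa$ times. Each member of a family is a retract of it. The family $K\otimes[K,K]$ has $\kappa$ members, all lying in $S$. Since $X\cong X\otimes[I,I]$, each isomorphism class meeting $S$ occurs in it $\kappa$ times, just as it does in $K$. So there is a bijection of index sets which matches isomorphic members, and this gives $K\cong K\otimes[K,K]$.
\end{proof}

\begin{remark}
There are non-Hopf examples. For $K$ as in this proof, $\alpha_{K,K,K}$ consists of a bijection of index sets, labelled by the canonical maps
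\[
X\otimes[Y,Z]\otimes[U,V]\to X\otimes[Y,Z\otimes[U,V]]\qquad(X,Y,Z,U,V\in S).
\]
It can be invertible only if all these maps are. When $\CV=\mathbf{Set}$ and $2\in S$, the choice $X=Z=U=1$ and $Y=V=2$ gives a function from a two-element set to a four-element set.
\end{remark}

\begin{remark}
There are also finitely generated examples. In the monoid of Theorem~\ref{thm:existence}, write $Ta=1*a$ and $Qa=a*1$, and put $S=\{\alpha,\alpha^{-1},\lambda,\rho\}$. By~\eqref{eq:nat},
\[
Q^2a=\alpha^{-1}(Qa)\alpha,\qquad T^2a=\alpha(Ta)\alpha^{-1},\qquad TQa=\alpha(QTa)\alpha^{-1}.
\]
The first equation shows that the submonoid generated by $S\cup TS\cup QS\cup QTS$ is closed under $Q$, and the other two then show that it is closed under $T$. It is therefore a Hopf skew-monoidal monoid in which $\rho\lambda\ne1$.
\end{remark}

\section{Every skew-monoidal monoid comes from a reflexive object}\label{sec:representation}

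Let $\CC$ be a small skew-monoidal category with unit $K$. We shall build a monoidal category containing $\CC$ in which the functor $-*Y$ serves as the internal hom $[K,Y]$. The first step imitates the strictification of a monoidal category by its module endofunctors, as given by Joyal and Street~\cite{JS}.

A \emph{module endofunctor} of $\CC$ is a functor $F\colon\CC\to\CC$ together with a natural family $\theta_{W,X}\colon F(W*X)\to W*FX$, not necessarily invertible, such that
\begin{align}
\alpha_{V,W,FX}\,\theta_{V*W,X}&=(V*\theta_{W,X})\,\theta_{V,W*X}\,F\alpha_{V,W,X},\label{M1}\\
\lambda_{FX}\,\theta_{K,X}&=F\lambda_X.\label{M2}
\end{align}
A map $(F,\theta)\to(F',\theta')$ is a natural transformation $\phi\colon F\to F'$ with
\begin{equation}\label{M3}
\theta'_{W,X}\,\phi_{W*X}=(W*\phi_X)\,\theta_{W,X}.
\end{equation}
These form a small category $\CM$. The composite $F'F$ is a module endofunctor with structure $\theta'_{W,FX}\,F'\theta_{W,X}$: each axiom follows from the same axiom for $F'$ and for $F$, together with the naturality of $\theta'$. Likewise~\eqref{M3} is preserved by horizontal composition. So $\CM$ is a strict monoidal category under $F\otimes F'=F'F$, with the identity functor as unit.

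For each $Y\in\CC$, the functor $G_Y=-*Y$ is a module endofunctor with $\theta_{W,X}=\alpha_{W,X,Y}$. Indeed, \eqref{M1} and~\eqref{M2} are then exactly \eqref{S1} and~\eqref{S3}.

\begin{proposition}\label{prop:adjunction}
For $F\in\CM$ and $Y\in\CC$, the assignment $\phi\mapsto\lambda_Y\phi_K$ is a bijection $\CM(F,G_Y)\cong\CC(FK,Y)$.
\end{proposition}
\begin{proof}
Given $f\colon FK\to Y$, define a natural transformation $f^\sharp\colon F\to G_Y$ by
\[
f^\sharp_X=(X*f)\,\theta_{X,K}\,F\rho_X .
\]
Using in turn the naturality of $\alpha$, then~\eqref{M1}, then~\eqref{S4}, and then the naturality of $\theta$, we have
\begin{align*}
\alpha_{W,X,Y}\,f^\sharp_{W*X}
&=(W*(X*f))\,\alpha_{W,X,FK}\,\theta_{W*X,K}\,F\rho_{W*X}\\
&=(W*(X*f))\,(W*\theta_{X,K})\,\theta_{W,X*K}\,F(\alpha_{W,X,K}\,\rho_{W*X})\\
&=(W*(X*f))\,(W*\theta_{X,K})\,\theta_{W,X*K}\,F(W*\rho_X)\\
&=(W*f^\sharp_X)\,\theta_{W,X}.
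\end{align*}
Thus $f^\sharp$ is a map of $\CM$. By~\eqref{M2} and~\eqref{S5},
\[
\lambda_Y f^\sharp_K=f\,\lambda_{FK}\,\theta_{K,K}\,F\rho_K=f\,F(\lambda_K\rho_K)=f.
\]
Conversely, for $\phi\colon F\to G_Y$ in $\CM$, equation~\eqref{M3}, the naturality of $\phi$ and~\eqref{S2} give
\begin{align*}
(\lambda_Y\phi_K)^\sharp_X&=(X*\lambda_Y)\,\alpha_{X,K,Y}\,\phi_{X*K}\,F\rho_X\\
&=(X*\lambda_Y)\,\alpha_{X,K,Y}\,(\rho_X*Y)\,\phi_X=\phi_X.\qedhere
\end{align*}
\end{proof}

Now let $\CW$ be the disjoint union of $\CM$, $\CC$ and a terminal category $\{\omega\}$. For $F,F'\in\CM$ and $X\in\CC$, put
\[
F\otimes F'=F'F,\qquad X\otimes F=FX,\qquad F\otimes X=X,
\]
and let every other tensor product be $\omega$. On maps, the three cases are given by horizontal composition, evaluation and projection. This makes $\CW$ a strict monoidal category. Indeed, a triple product of objects of $\CM$ is computed in $\CM$. One with a factor from $\CC$ and two from $\CM$ is obtained, under either bracketing, by applying to the first-named factor the functors on its right, in order. Every other triple product is $\omega$. The same descriptions apply to maps.

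For $Y\in\CC$, the map
\[
\lambda_Y\colon K\otimes G_Y=K*Y\to Y
\]
induces a bijection $\CW(U,G_Y)\cong\CW(K\otimes U,Y)$ for every $U\in\CW$. For $U\in\CM$ this is Proposition~\ref{prop:adjunction}, and otherwise both sides are empty. So the internal hom $[K,Y]$ exists in $\CW$ and equals $G_Y$, with $\ev_Y=\lambda_Y$. We can now identify the remaining ingredients of~\eqref{eq:VK}.
\begin{itemize}
\item For $g\colon Y\to Y'$, the transformation $-*g$ lies in $\CM$ by the naturality of $\alpha$, and has transpose $g\lambda_Y$ by the naturality of $\lambda$. It is therefore $[K,g]$.
\item The transformation $\rho\colon 1\to G_K$ lies in $\CM$ by~\eqref{S4}, and has transpose $1_K$ by~\eqref{S5}. It is therefore $j$.
\item The transformation $\alpha_{-,Y,Z}\colon G_Y\otimes G_Z\to G_{Y*Z}$ lies in $\CM$ by~\eqref{S1}, and has transpose $\lambda_Y*Z=\ev_Y\otimes G_Z$ by~\eqref{S3}. It is therefore $c_{Y,Z}$.
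\end{itemize}
Tensoring an object or map of $\CM$ on the left by $X\in\CC$ evaluates it at $X$. Hence the formulas~\eqref{eq:VK}, applied to objects of $\CC$, return exactly the given skew-monoidal structure.

It remains to make $\CW$ closed. By Day's theorem~\cite{Day}, the presheaf category $\CV=[\CW^{\mathrm{op}},\mathbf{Set}]$ has a monoidal closed structure for which the Yoneda embedding $y$ is strong monoidal. The embedding preserves such internal homs as exist, because
\[
[yK,yY](U)\cong\CV(yK\otimes yU,yY)\cong\CW(K\otimes U,Y).
\]
So $y$ restricts to a fully faithful strong monoidal functor $\CC\to\CV_{yK}$. If $\CC$ has one object, then $yK\otimes[yK,yK]\cong y(K*K)=yK$, and $y$ identifies $\CC$ with the transported structure on $\End(yK)$. Collecting these facts, we obtain:

\begin{theorem}\label{thm:representation}
Every small skew-monoidal category admits a fully faithful strong monoidal functor into $\CV_K$, for some object $K$ of some monoidal closed category $\CV$. Up to isomorphism, the skew-monoidal monoids are exactly the monoids $\End(K)$ with $K$ a reflexive object of a monoidal closed category.
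\end{theorem}

One consequence is that every small skew-monoidal category can be found inside a one-object one, provided that we split idempotents and change the unit. Let $e$ be an idempotent of a skew-monoidal monoid $A$, and put
\[
\bar e=(1*\lambda)\,\alpha\,\bigl(((1*e)\rho)*1\bigr).
\]
The \emph{corner} $A_e$ is the category whose objects are the idempotents of $A$ and whose maps $x\to x'$ are the elements of $x'Ax$. Its tensor product, on objects and on maps, sends $(a,b)$ to $(a*b)\bar e$, and its unit is $e$. Its constraints are $\alpha$, $\lambda$ and $\rho$, each multiplied on the left by the required codomain and on the right by the required domain.

To see that $A_e$ is skew-monoidal, write $A=\End(K)$ with $K$ reflexive in $\CV$. We may suppose that idempotents split in $\CV$, since the idempotent completion of a monoidal closed category is monoidal closed. Let $J$ be the image of $e$. The map $G(\ev_K)\,c_{K,K}\,(G(e)j\otimes GK)$ has transpose $\ev_K(e\otimes GK)$, and so equals $[e,K]$. Thus $\bar e$ corresponds to $K\otimes[e,K]$. If idempotents $x$ and $x'$ have images $X$ and $X'$, it follows that $(x*x')\bar e$ is an idempotent with image $X\otimes[J,X']$. The canonical map $[U,Y]\otimes V\to[U,Y\otimes V]$ is natural in all three variables, and $\ev$ and $j$ are dinatural in $K$. So cutting down the constraints of $\CV_K$ gives those of $\CV_J$. Therefore $A_e$, with all its structure, is equivalent to the full subcategory of $\CV_J$ on the retracts of $K$.

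\begin{corollary}\label{cor:corner}
Every small skew-monoidal category $\CC$ admits a faithful strong monoidal functor into a corner of a skew-monoidal monoid.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:representation}, embed $\CC$ in some $\CV_J$, and then faithfully in $(\Mat\CV)_J$. By Proposition~\ref{prop:supply}, there is a reflexive object $K$ of $\Mat\CV$ which has $J$ and every object of $\CC$ as a retract. Take $A=\End(K)$, and let $e$ be an idempotent with image $J$.
\end{proof}

\section{Every finite bialgebroid is a corner of one of rank one}\label{sec:bialgebroids}

The embedding of $\CV$ in $\Mat\CV$ takes no account of any addition that $\CV$ may have. To obtain results about rings we need a different construction. Throughout, $k$ is a non-zero commutative ring, and unadorned tensor products of modules are taken over $k$.

We first recall the definitions; see~\cite{Bohm}. A (left) \emph{bialgebroid} over a $k$-algebra $R$ is a $k$-algebra $H$ with algebra maps $s\colon R\to H$ and $t\colon R^{\mathrm{op}}\to H$ whose images commute, and with the following further structure. Regard $H$ as an $R$-bimodule by $a\cdot h\cdot b=s(a)t(b)h$. There are to be bimodule maps $\Delta\colon H\to H\otimes_RH$ and $\epsilon\colon H\to R$ which are coassociative and counital. Writing $\Delta(h)=h_1\otimes h_2$ with summation understood, we require also
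\begin{gather}
h_1t(a)\otimes h_2=h_1\otimes h_2s(a),\label{B1}\\
\Delta(1)=1\otimes1,\qquad \Delta(hg)=h_1g_1\otimes h_2g_2,\label{B2}\\
\epsilon(1)=1,\qquad \epsilon(hg)=\epsilon(h\,s(\epsilon g))=\epsilon(h\,t(\epsilon g)).\label{B3}
\end{gather}
We call $H$ \emph{finite} if it is finitely generated projective as a left $R$-module, and \emph{of rank one} if it is free of rank one as such. Let $H\otimes^sH$ be the quotient of $H\otimes H$ by the relations $hs(a)\otimes g=h\otimes s(a)g$. We call $H$ \emph{Hopf} if the Galois map
\[
\beta\colon H\otimes^sH\to H\otimes_RH,\qquad h\otimes g\mapsto h_1g\otimes h_2
\]
is bijective.

By~\cite[Section~3]{Sz1}, with left and right interchanged, $H$ determines a skew-monoidal structure with unit $R$ on the category of left $R$-modules. Here $X*Y$ is the quotient of $H\otimes X\otimes Y$ by the relations
\[
hs(a)\otimes x\otimes y=h\otimes ax\otimes y,\qquad t(a)h\otimes x\otimes y=h\otimes x\otimes ay.
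\]
One has $R*R\cong H$, and $\alpha_{R,R,R}$ is identified with $\beta$. If $H$ is of rank one, then $\End_R(R)=R^{\mathrm{op}}$ is therefore a skew-monoidal monoid with $k$-bilinear tensor product, which is Hopf just when $H$ is.

We shall twice use Pe{\l}czy\'nski's decomposition argument~\cite{Pel}.

\begin{proposition}\label{prop:pel}
Let $P$ and $Q$ be objects of an additive category, each a direct summand of the other. If $P\cong P\oplus P$ and $Q\cong Q\oplus Q$, then $P\cong Q$.
\end{proposition}
\begin{proof}
If $P\cong Q\oplus P'$, then $P\cong Q\oplus Q\oplus P'\cong Q\oplus P$. Symmetrically, $Q\cong P\oplus Q$.
\end{proof}

Consider the $k$-linear category whose objects are the countable sets and whose maps are the formal $k$-linear combinations of relations, with each empty relation set equal to zero. Composites and cartesian products involving an empty relation are empty, so composition and tensor product extend bilinearly. Let $\CR$ be the completion of this category under finite direct sums and splittings of idempotents. It is a $k$-linear symmetric monoidal category with $\End(I)=k$. Every object has a dual, since sets are self-dual in the category of relations, and duals pass to finite sums and to summands.

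\begin{proposition}\label{prop:L}
There is an object $L$ of $\CR$ which has $I$ as a direct summand and satisfies $L\cong L\oplus L\cong L\otimes L\cong L^*$.
\end{proposition}
\begin{proof}
Let $N$ be a countably infinite set, so that $N\cong N\otimes N\cong N^*$ and $I$ is a summand of $N$. Choose injections $i_0,i_1\colon N\to N$ with disjoint images, and let $r_0,r_1$ be the converse relations. Then $r_ai_b=\delta_{ab}$ in $\CR$, and so $N\cong N\oplus N\oplus C$ for some $C$. Following a device of Cuntz~\cite{Cuntz}, put $L=N\oplus C$. Then $N\cong N\oplus L$, whence
\[
L\oplus L\cong C\oplus N\oplus L\cong C\oplus N\cong L.
\]
It follows that $L\otimes L$ and $L^*$ are also isomorphic to their doubles. Since $L$ and $N$ are summands of each other, so are $L\otimes L$ and $N\otimes N\cong N$, and so are $L^*$ and $N^*\cong N$. Now apply Proposition~\ref{prop:pel}.
\end{proof}

Let $\eta\colon I\to L\otimes L^*$ and $d\colon L^*\otimes L\to I$ be the unit and counit of the duality. Then $M=L\otimes L^*$ is a monoid in $\CR$, with unit $\eta$ and multiplication $\mu=L\otimes d\otimes L^*$. Put
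\[
E=\End(L),\qquad D=\End(M),\qquad s(a)=a\otimes L^*,\qquad t(a)=L\otimes a^*.
\]
The map $a\mapsto s(a)\eta$ is a bijection $E\cong\CR(I,M)$, and we have
\begin{equation}\label{eq:st}
\begin{gathered}
s(a)\eta=t(a)\eta,\qquad \mu\,(t(a)\otimes M)=\mu\,(M\otimes s(a)),\\
s(a)t(b)\,\mu=\mu\,(s(a)\otimes t(b)).
\end{gathered}
\end{equation}
The bialgebroid structure below is the usual one from the theory of depth two~\cite{KS,BS}. We verify it directly.

\begin{proposition}\label{prop:D}
The algebra $D$ is a Hopf bialgebroid of rank one over $E$, with $\Delta$ and $\epsilon$ determined by
\[
\mu\,(h_1\otimes h_2)=h\mu\qquad\text{and}\qquad s(\epsilon h)\,\eta=h\eta .
\]
\end{proposition}
\begin{proof}
By duality, $f\mapsto f^\flat=(L\otimes d)(f\otimes L)$ is a bijection $\CR(X,M)\cong\CR(X\otimes L,L)$. For $f\colon X\to M$ and $h\in D$, it satisfies
\[
(s(a)f)^\flat=af^\flat\qquad\text{and}\qquad(\mu(f\otimes h))^\flat=f^\flat\,(X\otimes h^\flat).
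\]
By Proposition~\ref{prop:L}, we may choose $z\in D$ so that $z^\flat\colon M\otimes L\to L$ is invertible. The first equation shows that $z$ is a basis for $D$ as a left $E$-module.

Make $\CR(X,M)$ an $E$-bimodule by composing with $s$ and $t$. By~\eqref{eq:st}, there is a bimodule map
\[
\CR(X,M)\otimes_ED\to\CR(X\otimes M,M),\qquad f\otimes h\mapsto\mu(f\otimes h).
\]
It is bijective, since each element of the domain is uniquely of the form $f\otimes z$, and $X\otimes z^\flat$ is invertible. Taking $X=M$ and $X=M\otimes M$, we obtain bimodule isomorphisms
\[
\Phi_2\colon D\otimes_ED\cong\CR(M^{\otimes2},M),\qquad \Phi_3\colon D\otimes_ED\otimes_ED\cong\CR(M^{\otimes3},M).
\]
Thus $\Delta(h)=\Phi_2^{-1}(h\mu)$ defines a bimodule map. So does $\epsilon$, because $s(a)t(b)s(x)\eta=s(axb)\eta$.

Both sides of the coassociativity law at $h$ are sent by $\Phi_3$ to $h\mu(\mu\otimes M)$. For the counit laws,~\eqref{eq:st} gives
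\[
s(\epsilon h_1)h_2=\mu\,(h_1\eta\otimes h_2)=h\mu\,(\eta\otimes M)=h,
\]
and in the same way $t(\epsilon h_2)h_1=h\mu(M\otimes\eta)=h$. The two sides of~\eqref{B1} are sent by $\Phi_2$ to $h\mu(t(a)\otimes M)$ and $h\mu(M\otimes s(a))$, which are equal. The unit conditions in \eqref{B2} and~\eqref{B3} are immediate, and the others follow from
\[
\mu\,(h_1g_1\otimes h_2g_2)=h\mu\,(g_1\otimes g_2)=hg\mu,\qquad h\,s(\epsilon g)\,\eta=hg\eta=h\,t(\epsilon g)\,\eta.
\]

Finally, each element of $D\otimes^sD$ is uniquely of the form $h\otimes z$, and
\[
\Phi_2\beta(h\otimes z)=\mu\,(h_1z\otimes h_2)=h\mu\,(z\otimes M)=h\,(z^\flat\otimes L^*).
\]
Since $z^\flat\otimes L^*$ is invertible, $\beta$ is bijective.
\end{proof}

Now let $H$ be a finite bialgebroid over $R$. Then $H'=H\otimes D$ is a bialgebroid over $R'=R\otimes E$, with all its structure defined factorwise by means of the canonical isomorphism
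\begin{equation}\label{eq:shuffle}
H'\otimes_{R'}H'\cong(H\otimes_RH)\otimes(D\otimes_ED).
\end{equation}
As a left $R'$-module, $H'$ is isomorphic to $H\otimes E$. From $L\cong L\oplus L$ we get $E\cong E\oplus E$ as left $E$-modules, so both $H'$ and $R'$ are isomorphic to their doubles. Since $\epsilon s=1$, the module $R$ is a summand of $H$, and hence $R'$ is a summand of $H'$. Since $H$ is a summand of $R^n$ for some $n\geq1$, the module $H'$ is a summand of $(R')^n\cong R'$. By Proposition~\ref{prop:pel}, $H'$ is of rank one.

We next recover $H$ from $H'$. For an idempotent $e$ in the base of a bialgebroid, write $\hat e=s(e)t(e)$; then $\epsilon(\hat e)=e$ and $\Delta(\hat e)=s(e)\otimes t(e)$. Choose an idempotent $p\in E$ with image $I$. Then $\hat p\in D$ has image $I\otimes I^*\cong I$, so $pEp$ and $\hat pD\hat p$ are free $k$-modules on $p$ and $\hat p$. Moreover, $\hat p\otimes\hat p$ is a basis of a $k$-module summand of $D\otimes_ED$, because the map
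\[
D\otimes_ED\to pEp,\qquad g\otimes g'\mapsto p\,\epsilon(g)\,\epsilon(g')\,p
\]
sends it to $p$. Putting $e=1\otimes p\in R'$, we therefore have algebra isomorphisms
\[
R\cong eR'e,\quad a\mapsto a\otimes p,\qquad\qquad H\cong\hat eH'\hat e,\quad h\mapsto h\otimes\hat p,
\]
and by~\eqref{eq:shuffle} these identify $H\otimes_RH$ with a submodule of $H'\otimes_{R'}H'$. Under these identifications, the source, target, counit and comultiplication of $H$ are expressed through those of $H'$ by
\begin{equation}\label{eq:corner}
a\mapsto s(a)\hat e,\qquad a\mapsto t(a)\hat e,\qquad h\mapsto\epsilon(h),\qquad h\mapsto h_1\hat e\otimes h_2\hat e .
\end{equation}
This is what we mean by saying that $H$ is a \emph{corner} of $H'$.

The Galois map of $H'$ is $\beta_H\otimes\beta_D$. As $\beta_D$ is invertible, it is isomorphic to $\beta_H\otimes(D\otimes_ED)$, which has $\beta_H$ as a retract. So $H'$ is Hopf just when $H$ is. Lastly, if $R\ne0$, then $R'$ is a non-zero ring which is isomorphic to its double as a module, and so cannot be commutative. This completes the proof of:

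\begin{theorem}\label{thm:absorption}
Let $H$ be a finite bialgebroid over a non-zero $k$-algebra $R$. Then $H\otimes D$ is a bialgebroid of rank one over $R\otimes E$, which has $H$ as a corner and is Hopf if and only if $H$ is. It makes $(R\otimes E)^{\mathrm{op}}$ a non-trivial skew-monoidal monoid.
\end{theorem}

\begin{corollary}
Let $k$ be a field. Each finite-dimensional $k$-bialgebra $B$ gives a bialgebroid $B\otimes D$ of rank one over $E$. If $B\otimes D$ and $B'\otimes D$ are isomorphic as bialgebroids, along any $k$-algebra automorphism of $E$, then $B\cong B'$ as bialgebras.
\end{corollary}
\begin{proof}
The first claim is the case $R=k$ of the theorem. Let $\varphi$ be an isomorphism as in the second, and let $q\in E$ be the image of $p$ under the automorphism of the base. Then $\varphi$ restricts to an algebra isomorphism $B\otimes k\hat p\cong B'\otimes\hat qD\hat q$. Hence $\dim B'\le\dim B$. By symmetry the dimensions are equal, and so $\hat qD\hat q=k\hat q$. Thus $\varphi(b\otimes\hat p)=\psi(b)\otimes\hat q$ for an algebra isomorphism $\psi\colon B\to B'$. Since $\varphi$ respects the last two operations in~\eqref{eq:corner}, we have $\epsilon(\psi b)\,q=\epsilon(b)\,q$ and
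\[
\Delta(\psi b)\otimes(\hat q\otimes\hat q)=(\psi b_1\otimes\psi b_2)\otimes(\hat q\otimes\hat q).
\]
The element $\hat q\otimes\hat q$ of $D\otimes_ED$ is non-zero, as $\epsilon\otimes\epsilon$ sends it to $q$. So $\psi$ is a map of coalgebras.
\end{proof}

\begin{remark}
The theorem resembles Kirchberg's absorption theorem for the Cuntz algebra $\mathcal O_2$~\cite{KP}. In both, tensoring with one fixed algebra of the kind $E\cong E\oplus E$ erases all information about size. The difference is that here only the underlying module is absorbed, whilst the bialgebroid itself survives as a corner.
\end{remark}

\end{document}
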